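# One-dimensional forest fires: optimal rate of the scaling limit, equilibrium limits, and the exact range of the power law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bressaud and Fournier proved that the forest fire process on $\mathbb Z$, started empty, has a scaling limit on bounded time intervals as the lightning rate $\lambda$ tends to $0$. We show that the rate of convergence is exactly $\log\log(1/\lambda)/\log(1/\lambda)$. We extend the approximation to growing time intervals, to arbitrary initial configurations and starting times, and to equilibrium. We also prove that the stationary cluster-size formula of Drossel, Clar and Schwabl is asymptotically exact for sizes $o(\lambda^{-1}\log^{-3/2}(1/\lambda))$, and that this threshold is sharp.

## 1. Introduction

### 1.1 The model and its limit

On each site of $\mathbb Z$, seeds fall at rate $1$ and matches at rate $\lambda$. A seed makes its site occupied. A match makes the occupied cluster of its site vacant. Configurations always have infinitely many vacant sites in both directions, so the process can be constructed between vacant sites that receive no seed. Put
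$$a=\log(1/\lambda),\qquad n=\frac1{\lambda a},\qquad \varepsilon=\frac{\log a}{a},\qquad\text{so that }\lambda^{\varepsilon}=1/a .$$
Throughout, $\lambda$ is sufficiently small and $c,C$ are positive universal constants.

**Time is measured in units of $a$.** A site thus receives no seed during a time $u$ with probability $\lambda^u$. The matches are the points $h=(t_h,x_h)$ of a Poisson process $M$ with Lebesgue intensity. The match $h$ strikes the site $X_h=\lfloor nx_h\rfloor$ and burns a set $B_h$, possibly empty.

Let $C_t(i)$ be the occupied cluster of $i$. As in [3], set
$$Z^\lambda_t(x)=a^{-1}\log\bigl(1+\#C_t(\lfloor nx\rfloor)\bigr),$$
and let $D^\lambda_t(x)$ be the convex hull of $C_t(\lfloor nx\rfloor)/n$, or $\{x\}$ if the cluster is empty. For intervals, put $\delta([b,d],[b',d'])=|b-b'|+|d-d'|$.

We describe the limit process through its fires. An *entry* $(t_h,I_h,z_h)$ consists of a birth time, a closed interval and a lifetime $z_h\in[0,1]$, with $z_h=1$ unless $I_h$ is a point. It is *alive* during $[t_h,t_h+z_h)$. Given a locally finite family of entries, let $O_t$ be the union of the intervals alive at time $t$, and put
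$$Z_t(x)=\min\bigl(\{1\}\cup\{t-t_h:\ t_h\le t,\ x\in\operatorname{int}I_h\}\bigr).$$
Let $D_t(x)=\{x\}$ if $x\in O_t$. Otherwise let $D_t(x)$ be the closure of the component of $x$ in $\mathbb R\setminus O_t$.

In the *limit forest fire process* (LFFP), each match $h$ creates the entry
$$I_h=D_{t_h-}(x_h),\qquad z_h=Z_{t_h-}(x_h).\tag{1}$$
The *empty start* is the single initial entry $(0,\mathbb R,1)$. This gives the process of [3], apart from conventions at the countably many endpoints. The point entries are the barriers $H$ of [3].

As observed in the proof of [3, Lemma 17], a match obeying (1) satisfies
$$x_h\in O_t\quad\text{for }t\in[t_h,t_h+\tfrac12).\tag{2}$$
Indeed, its own entry lives for a time $z_h$, and if $z_h<1$ an older entry covers $x_h$ for a further time $1-z_h$. Recent matches therefore cut the line into bounded pieces that do not interact. So (1) has a unique solution from any finite initial family that covers the complement of a bounded set during the first unit of time.

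A *stationary LFFP* is a random locally finite family of entries, indexed by a unit Poisson process on $\mathbb R^2$, such that:

- rule (1) holds at every match;
- the law is invariant under all translations of time and space;
- for every $t$, the matches after $t$ are independent of the family up to $t$.

### 1.2 Previous results

Bressaud and Fournier [3, Theorem 5] proved that, from the empty start, $(Z^\lambda,D^\lambda)$ converges to $(Z,D)$ at finitely many points on a fixed time interval. Their theorem was extended to renewal seeds and matches in [4], and to fires of finite speed by Le Cousin [9]. These convergence theorems give no rate and do not cover equilibrium.

Brouwer and Pennanen [5] proved that translation-invariant stationary laws exist. For such a law, write
$$\rho=\mathbb P(0\text{ is vacant}),\qquad P_m=\mathbb P(\#C(0)=m).$$
Van den Berg and Járai [1] proved $\rho\asymp1/a$. Drossel, Clar and Schwabl [7] predicted
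$$P_m\approx\frac{\rho\,m}{(m+1)(m+2)}\tag{3}$$
for $m$ up to order $n$. This fails at order $n$ [1], which raises the question, stated in [5], of the sizes for which the power law holds.

The best pointwise result I know is $P_m\asymp 1/(am)$ for $m$ up to order $n^{1/3}$ [5]. A version averaged over ranges $[\lambda^{-\alpha},\lambda^{-\beta}]$ with $\alpha<\beta<1$, at finite times, is [3, Corollary 6].

### 1.3 New results

Drive the two processes by the same matches. The distance used in [3] is
$$\Delta_{s,T}(x)=\sup_{s\le t\le s+T}|Z^\lambda_t(x)-Z_t(x)|+\int_s^{s+T}\delta\bigl(D^\lambda_t(x),D_t(x)\bigr)\,dt .$$

**Theorem 1 (optimal rate; arbitrary initial data).**

(a) *From the empty start, for all $T\ge1$ and $x\in\mathbb R$,*
$$c\,\varepsilon\le \mathbb E[1\wedge\Delta_{0,T}(x)]\le CT^3\varepsilon .$$
*The lower bound holds for every coupling. Moreover, if $t\le T$ and $|t-1|>20\varepsilon$, then $\mathbb P\bigl(\delta(D^\lambda_t(x),D_t(x))>a^{-7}\bigr)\le CT^3\varepsilon$.*

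(b) *Take any initial configuration and any $s\ge3$. There is a finite family of entries, determined by the discrete process up to time $s$, such that the LFFP started from it at time $s$ satisfies, for all $T\ge1$,*
$$\frac1{2T}\int_{-T}^T\mathbb E[1\wedge\Delta_{s,T}(x)]\,dx\le CT^3\varepsilon .$$

In particular, the approximation holds on time intervals of length $o(\varepsilon^{-1/3})$, however late they start.

**Theorem 2 (scaling limit at equilibrium).** *For each $\lambda$, run the process under any translation-invariant stationary law. Every sequence $\lambda\to0$ has a subsequence along which the finite-dimensional distributions of $(Z^\lambda_t(x),D^\lambda_t(x))_{(t,x)\in\mathbb R^2}$ converge to those of a stationary LFFP. In particular, a stationary LFFP exists.*

**Theorem 3 (cluster sizes).** *There is $c_0>0$ such that, for every translation-invariant stationary law and all $1\le m\le c_0n$,*
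$$c\,\frac m{n^2}-C\lambda\ \le\ P_m-\frac{\rho\,m}{(m+1)(m+2)}\ \le\ C\frac m{n^2}+C\lambda .\tag{4}$$
*Consequently, in this range,*
$$P_m\asymp\frac1{am}+\frac m{n^2},$$
*and the ratio of the two sides of (3) tends to $1$ if and only if*
$$m=o\bigl(n/\sqrt a\bigr)=o\Bigl(\frac1{\lambda\log^{3/2}(1/\lambda)}\Bigr).$$

This answers the question in [5]. The power law breaks down below the macroscopic scale $n$.

**Corollary 4.** *Along any subsequence in Theorem 2, $a\rho\to r:=\mathbb P(Z_0(0)<1)\in(0,1)$, and $Z_0(0)$ has constant density $r$ on $[0,1)$. For small $y$, $\mathbb P(0<|D_0(0)|\le y)\asymp y^2$. The Lévy–Prokhorov distance between the laws of $|D^\lambda_0(0)|$ and $|D_0(0)|$ is at least $c\varepsilon$.*

The last statement shows that errors of order $\varepsilon$ also occur in the cluster lengths, independently of how $Z^\lambda$ is normalization-scaled.

I do not prove uniqueness of the stationary law, which is known for $\lambda=1$ [2], nor of the stationary LFFP. This is why Theorem 2 involves subsequences.

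## 2. Two tools

The first tool is the Mecke formula [8, Chapter 4]. For $f\ge0$, summing over distinct points,
$$\mathbb E\sum_{h_1,\dots,h_k\in M}f(h_1,\dots,h_k,M)=\int\mathbb Ef\bigl(p_1,\dots,p_k,M\cup\{p_1,\dots,p_k\}\bigr)\,dp .$$
We often restrict the points to a random region $\mathcal R(M)$ that can only shrink when points are added. For an upper bound, we may then integrate over $\mathcal R(M)^k$.

The second tool is a discrete version of (2) that holds for every configuration. Call a match $h$ *blocking* if some site within distance $\lambda^{-3/4}$ of $X_h$ is vacant throughout $[t_h,t_h+1/8]$. Define the time *slabs* $S_q=[q/20,(q+1)/20)$. A blocking match in $S_{q-1}$ provides a site that no fire crosses during $S_q$.

**Lemma 5.** *Take any initial configuration, and any space-time rectangle of spatial width at least $1$ and area at most $2a^4$. For $k\in\{1,10\}$, the probability that it contains at least $k$ non-blocking matches is at most $C\lambda^{k/5}$.*

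*Proof.* Cut $\mathbb Z$ into blocks of $\lfloor\lambda^{-3/4}\rfloor$ sites and put $v=\lambda^{-1/4}$. Call a match *poor* if, just after it, its block has fewer than $v$ vacant sites.

For this to happen, the block must have had fewer than $v$ vacant sites before the match. The match must also hit a vacant site or an occupied run of the block of length less than $v$. At most $3v^2$ sites of the block qualify. Given the past, poor matches therefore arrive in each block at a fraction at most $C\lambda^{1/4}$ of the total rate. Their number in the rectangle is dominated by a Poisson variable of mean $Ca^4\lambda^{1/4}$.

A match that is not poor fails to block with conditional probability at most $(1-\lambda^{1/8})^v\le\exp(-\lambda^{-1/8})$. ∎

Using the nearest matches on either side in the preceding slab, we obtain, uniformly in $t\ge1$ and in the initial configuration,
$$\mathbb P(\#C_t(i)>\ell n)\le Ce^{-c\ell}+o(1)\qquad(\lambda\to0).\tag{5}$$

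## 3. Proof of Theorem 1

For the lower bound, note that $Z_1(x)=1$ almost surely. By (5), with probability at least $1/2$ we have $Z^\lambda_1(x)\le a^{-1}\log(Cn)\le1-\varepsilon/2$.

For the upper bounds we may assume $T\le a^{1/3}$. Shift time so that $s=0$. By translation we may take $|x|\le T$ in (a) too. In (a), extend $M$ to negative times, where it has no effect on either process. Put
$$\theta=a^{-10},\qquad\Lambda=[-3,T+1]\times[-a,a].$$

### Step 1: initial entries

The *rounded entry* of a match $h$ is given by
$$(I_h,z_h)=\begin{cases}\bigl([\min B_h,\ 1+\max B_h]/n,\ 1\bigr)&\text{if }\#B_h\ge\theta n,\\[2pt] \bigl(\{x_h\},\ a^{-1}\log(1+\#B_h)\bigr)&\text{otherwise.}\end{cases}\tag{6}$$
In (b), start the LFFP from the rounded entries of the matches in $(-2,0]\times[-a,a]$, together with $(0,(-\infty,-a],1)$ and $(0,[a,\infty),1)$.

In (b), the *fires* are the matches after time $-2$. In (a), they are the matches after time $0$, together with an initial fire that burns all of $\mathbb Z$ at time $0$. For a fire $h$, let $V_h(t)$ be the set of sites of $B_h$ that receive no seed during $(t_h,t]$.

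### Step 2: a light cone

Let $Q=\lfloor20T\rfloor$ and $b^\pm_{Q+1}=\pm T$. For $q=Q,Q-1,\dots,-40$, let $b_q^+$ be the position of the first match of $S_{q-1}$ to the right of $b^+_{q+1}+1$. Define $b^-_q$ symmetrically, and put $L=1+\max|b^\pm_{-40}|$.

Adding matches can only decrease $L$. The increments of $b^+$, and those of $b^-$, are i.i.d. with exponential tails, so $\mathbb P(L>kT)\le Ce^{-ck}$. Let $N$ be the number of matches in $[-2,T]\times[-L,L]$. Splitting according to $\lceil L/T\rceil$ and using Cauchy–Schwarz gives
$$\mathbb E[L(N+1)]\le CT^3.\tag{7}$$

Consider the LFFP entries of the matches with $|x_h|\le L$, and in (a) also the initial entry. Let $\mathcal A$ be the set of $t\in[0,T]$ within $20\varepsilon$ of the death time of such an entry born before $t$. Then $|\mathcal A|\le40\varepsilon(N+1)$. Adding a match does not change earlier entries, so the Mecke formula and (7) give
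$$\mathbb P\bigl(\text{some match lies in }\mathcal A\times[-L,L]\bigr)\le\mathbb E[2L|\mathcal A|]\le CT^3\varepsilon.\tag{8}$$

### Step 3: a good event

The *walls* are the positions of the matches in $\Lambda$ and the endpoints of the initial entries. Let $\mathcal G$ be the event that the following five conditions hold. In (G3)–(G5), $h$ ranges over the fires in $\Lambda$ and the initial fire of (a), and $u$ ranges over $[0,1]$.

- **(G1)** $L\le a/2$. There are at most $a^2$ matches in $\Lambda$, and those acting on the process are blocking. Every site of $[-an,an]$ is seeded during $(-2,0]$ in case (b).
- **(G2)** The point $x$, and each match of $\Lambda$ at a positive time, is at distance at least $a^{-5}$ from all other walls.
- **(G3)** Every interval of at least $a^2\lambda^{-u}$ sites in $[-an,an]$ contains a site not seeded during $(t_h,t_h+u]$.
- **(G4)** Let $y$ be $x$ or the position of a match in $\Lambda$. The run of sites seeded during $(t_h,t_h+u]$ that contains $\lfloor ny\rfloor$ has at least $a^{-7}\lambda^{-u}-1$ sites.
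- **(G5)** If $B_h\cap[-an,an]$ has $k$ sites, all are seeded within time $a^{-1}\log(1+k)+3\varepsilon$ after $t_h$.

We claim that $\mathbb P(\mathcal G^c)\le C/a$, after averaging over $x\in[-T,T]$ in case (b).

Condition (G1) follows from Lemma 5, Step 2 and union bounds. A first-moment bound shows that (G2) fails with probability $O(a^{-2})$. The average over $x$ is needed only to keep $x$ away from the initial endpoints.

For (G3) and (G4), condition on $M$ and round $u$ to a grid of mesh $1/a$. This changes $\lambda^u$ by a factor at most $e$. A single instance of (G3) fails with probability at most $e^{-ca^2}$, and there are $e^{O(a)}$ instances. A single instance of (G4) fails with probability $O(a^{-7})$, and there are $O(a^5)$ instances.

Finally, given the past at time $t_h$, (G5) fails for $h$ with probability at most $a^{-3}$. This proves the claim.

### Step 4: localization on $\mathcal G$

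For each slab under consideration there are sites $v_q^\pm$, within $\theta n$ of $nb_q^\pm$, that are vacant throughout $S_q$. This follows from (G1), or from (G3) when $q=0$ in (a).

Call a fire in $S_q$ *inner* if $v_q^-<X_h<v_q^+$. The initial fire of (a) is also called inner. The intervals $[v_q^-,v_q^+]$ decrease with $q$. Hence, for $t\in S_q$ with $q\ge0$, the vacant sites of $[v^-_q,v^+_q]$ are exactly those lying in $V_h(t)$ for some inner fire $h$.

The LFFP has a corresponding property. For $q\ge0$ there are points within $3\theta$ of $b^\pm_q$ that are covered throughout $S_q$ by entries born by the start of $S_q$. For $q\ge1$ this is (2), and for $q=0$ in (a) it is trivial.

For $q=0$ in (b), the site $v_0^\pm$ stays vacant until time $1/8-1/20=0.075$. It therefore belongs to $V_h(0.075)$ for some inner fire $h$ before time $0$. By (G5) and (6), $t_h+z_h\ge0.075-4\varepsilon>1/20$. Also $I_h$ is within $2\theta$ of $v_0^\pm/n$, as required.

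By (G2), a match at a positive time is inner exactly when it lies between these two points. Entries of non-inner fires do not enter the open interval between the points, and those from earlier slabs stay at distance at least $1/2$.

Consequently, at $x$ and at inner matches, both $(Z^\lambda,D^\lambda)$ and $(Z,D)$ can be computed from the inner fires alone, and $D^\lambda,D\subset[-L,L]$. In (a) we may cut the initial fire down to $[-a,a]$ in rescaled units.

### Step 5: induction over the fires

Work on $\mathcal G$ and outside the event in (8). For $\eta\ge\theta$, say that an entry *tracks* its fire with error $\eta$ if one of the following holds:

1. $I_h$ is not a point, $\#B_h\ge\theta n$, and the endpoints of $I_h$ are within $\eta$ of those of $B_h/n$;
2. $I_h=\{x_h\}$, $\#B_h<\theta n$, and $|z_h-a^{-1}\log(1+\#B_h)|\le7\varepsilon$.

The inner initial entries track with error $\theta$. Suppose that all inner entries born before $t$ track with error $\eta\le3a^{-8}$, and that $t\notin\mathcal A$. For each of them:

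- If the entry is dead at time $t$, then $V_h(t)=\varnothing$. This follows from (G5), since $t-t_h>z_h+20\varepsilon$.
- If it is alive, then $V_h(t)/n$ is nonempty and within Hausdorff distance $\eta+\theta$ of $I_h$. To see this, apply (G3) with $u=t-t_h<z_h-20\varepsilon$. In case 1 we have $a^2\lambda^{-u}\le a^{-17}n$. In case 2 we have $1+\#B_h\ge a^{13}\lambda^{-u}$.

Let $y$ be $x$ or the position of an inner match at time $t$. In the latter case, all quantities are evaluated just before the match. By (1), every endpoint of an earlier inner entry is a wall or $\pm a$, so it is at distance at least $a^{-5}$ from $y$.

Let $U$ be the set of sites within $a^{-5}n/2$ of $ny$. An earlier inner fire $h$ burnt all of $U$ if $y\in I_h$, and none of $U$ otherwise. Hence:

> **(∗)** The vacant sites of $U$ are those not seeded since the latest inner fire $h$ with $y\in I_h$. If there is no such fire, $U$ is fully occupied.

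If $y\notin O_t$, then $Z_t(y)=1$. By the two bullet points, the endpoints of $D^\lambda_t(y)$ are within $\eta+2\theta$ of those of $D_t(y)$. The latter interval has length at least $2a^{-5}$.

If $y\in O_t$, then $u=Z_t(y)<1-20\varepsilon$. By (∗), (G3) and (G4), the size $k$ of the discrete cluster satisfies
$$a^{-7}\lambda^{-u}-1\le k<a^2\lambda^{-u}<\theta n .$$

In either case, a match at $(t,y)$ produces an entry that tracks with error $\eta+2\theta$. There are at most $a^2$ matches, so the error never exceeds $3a^{-8}$ and the induction closes. It also shows that
$$\delta(D^\lambda_t(x),D_t(x))\le a^{-7}\qquad\text{for }t\in[0,T]\setminus\mathcal A .$$

Statement (∗) holds at $x$ also when $t\in\mathcal A$. If $Z_t(x)<1-20\varepsilon$, it gives $|Z_t^\lambda(x)-Z_t(x)|\le7\varepsilon$ as above. Otherwise, (G4) with $u=1-20\varepsilon$ and Step 4 give $a^{-27}/\lambda\le1+k\le3/\lambda$. So $|Z^\lambda_t(x)-Z_t(x)|\le27\varepsilon$ for all $t\le T$, and
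$$\Delta_{0,T}(x)\le27\varepsilon+Ta^{-7}+4L|\mathcal A| .$$
Together with (7), (8) and Step 3, this proves both upper bounds in expectation.

For the fixed-time statement in (a), the argument only needs $t$ to avoid the death times of inner entries by $20\varepsilon$. Each such time is $1$, $t_h+1$, $2t_h$ or $2t_h-t_j$, where $h,j$ are distinct matches in $[0,T]\times[-L,L]$. If $|t-1|>20\varepsilon$, the Mecke formula bounds the probability of a coincidence by $C\varepsilon T\,\mathbb E L^2\le CT^3\varepsilon$. ∎

## 4. Proof of Theorem 2

Run the stationary process for all times in $\mathbb R$. Let $\Pi^\lambda$ be the family of rounded entries (6) of all matches, and let $(\hat Z^\lambda,\hat D^\lambda)$ be computed from $\Pi^\lambda$ as in Section 1.1. We first show that, uniformly in $(t,x)$,
$$|Z^\lambda_t(x)-\hat Z^\lambda_t(x)|+\delta\bigl(D^\lambda_t(x),\hat D^\lambda_t(x)\bigr)\to0\quad\text{in probability.}\tag{9}$$

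By invariance, take $t=0$ and $|x|\le1$, and apply Section 3, case (b), with $T=1$. On $\mathcal G\cap\{0\notin\mathcal A\}$ the left side of (9) is $O(\varepsilon)$.

No average over $x$ is needed now. By spatial invariance, the mean number of initial endpoints within $a^{-5}$ of $x$ is $O(a^{-5})$. By stationarity, the mean number of entries with $|x_h|\le\ell$ that die during $[-20\varepsilon,20\varepsilon]$ is $80\ell\varepsilon$. Since $L$ is tight, $\mathbb P(0\in\mathcal A)\to0$. This proves (9).

By the Mecke formula, (9) also holds just before every match in a bounded region. Rounding changes the interval by $O(\theta)$ and, by (5), changes the logarithmic size by $o(1)$ in probability. So, in any bounded region, the entries of $\Pi^\lambda$ satisfy (1) up to errors tending to $0$ in probability.

View $\Pi^\lambda$ as the Poisson process $M$ with marks $(I_h-x_h,z_h)$. The marks are tight by (5). Along a subsequence, and in a Skorokhod representation, the marked points therefore converge in bounded regions to those of a marked Poisson process $\Pi$. Invariance under translations, and independence of future matches from the past, pass to the limit.

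Fix a bounded space-time box. By Lemma 5, the probability that an entry with $|x_h|>\ell$ meets it tends to $0$ as $\lambda\to0$ and then $\ell\to\infty$. Hence distant matches can be neglected, and $\Pi$ is locally finite.

Call $(t,x)$ *generic* if $t$ is not a birth or death time and $x$ is not an endpoint of an earlier entry. For a match, we disregard its own entry. A fixed point is almost surely generic for $\Pi$, by invariance. Every match is almost surely generic, because the earlier entries exclude a predictable set of Lebesgue measure zero.

At a generic point, $Z_t(x)$ and the endpoints of $D_t(x)$, truncated to any bounded interval, depend continuously on $(t,x)$ and on the finitely many relevant entries. The truncation can be removed by (5) and (9). Thus $\Pi$ satisfies (1) exactly and is a stationary LFFP. The same continuity and (9) give convergence of the finite-dimensional distributions. ∎

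## 5. Theorem 3: the lower bound

Let $p_m$ be the probability that $[1,m]$ is a cluster, so that $P_m=mp_m$.

By stationarity, a given site burns at rate $a\rho=\mathbb E\#C(0)/n$. By translation invariance, fires whose last burnt site is a given site occur at rate at most $1/n$. Hence an interval of $k$ sites
$$\text{burns entirely at rate}\ge a\rho-k/n,\qquad\text{and is met by a fire at rate}\le a\rho+k/n.\tag{10}$$

### One fire

We use the regrowth cycle of [7]. Let $E_1$ be the event that a fire burns all of $[0,m+1]$ at some time $-u$, and that during $(-u,0]$:

- the sites $0$ and $m+1$ are not seeded;
- all sites of $[1,m]$ are seeded;
- no match falls on $[1,m]$.

At most one fire qualifies, and on $E_1$ the interval $[1,m]$ is a cluster at time $0$. We have
$$\int_0^\infty a\lambda^{2u}(1-\lambda^u)^m\,du=\frac1{(m+1)(m+2)}.\tag{11}$$
The mean of $u$ under the normalized integrand is $a^{-1}\sum_{j=2}^{m+2}1/j\le1$. Since $e^{-mu/n}\ge1-mu/n$, (10) gives
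$$\mathbb P(E_1)\ge\frac{(\rho-\lambda(m+2))(1-m/n)}{(m+1)(m+2)}.\tag{12}$$

For completeness we recover $\rho\asymp1/a$. Inserting (12) into $\sum_{m\le\sqrt n}mp_m\le1$ gives $\rho\le C/a$. Conversely, apply (10) over a time interval of length $2$. An interval of $\lceil n/8\rceil$ sites is then fully occupied with probability at least $3/4-2a\rho-o(1)$. Hence
$$a\rho=\mathbb E\#C(0)/n\ge(3/4-2a\rho-o(1))/8,$$
and so $a\rho\ge c$.

### One fire and two barriers

Let $\lambda^{-0.9}\le m\le c_0n$. For small $c_0$, (10) shows that $J=[-m,2m+1]$ burns entirely at rate at least $c$. Measure time from such a fire, and observe at a time $t\in[1.2,1.3]$.

For $s\in[0.7,0.8]$ put $K=\lfloor\lambda^{-s}\rfloor$ and $k=\lfloor\lambda^{-(t-s)}\rfloor$, so that $k\ll K\ll m$. Require the following on the left half of $J$:

- Exactly one match falls there during $(0,t]$. It falls at a time $s\in[0.7,0.8]$, on a site of $[-K,0]$.
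- During $(0,s]$, all of $[-K,0]$ is seeded, while some site of $[-m,-K)$ and some site of $[1,k]$ are not.
- During $(s,t]$, all of $[1,k]$ is seeded and $0$ is not.
- The other positive sites of this half are seeded during $(0,t]$.

The probability of these requirements is at least
$$c\int_{0.7}^{0.8}\frac Kn\cdot k\lambda^s\cdot\lambda^{t-s}\,ds\ge\frac cn .$$
Impose the mirror-image requirements, independently, on the right half.

The left match then burns $0$, and its fire stops inside $[1,k]$. From then on $0$ stays vacant. The same happens at $m+1$. No fire from outside $J$ reaches $[0,m+1]$, so $[1,m]$ is a cluster at time $t$.

The initial fire is the last one to burn all of $J$, so different initial fires give disjoint events. These events are also disjoint from $E_1$, because $0$ and $m+1$ last burnt at different times. Integrating over $t$ gives
$$p_m\ge\mathbb P(E_1)+c/n^2 .$$
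With (12) and $\rho\le C/a$, this is the lower bound in (4). For $m<\lambda^{-0.9}$ we have $m/n^2\le\lambda$, and (12) alone suffices.

## 6. Theorem 3: the upper bound

We trace the two ends of a cluster back through the fires that determined their positions. The trace stops at a long random displacement or at the uniform position of a match. Either one makes the exact size $m$ unlikely.

Start the stationary process at time $-a^2$ and observe it at time $0$.

### 6.1 Footprints

The *footprint* of a match $h$ is $[l_h,r_h]$, where $l_h\le X_h\le r_h$ are the nearest vacant sites just before $t_h$. It equals $\{X_h\}$ if $X_h$ is vacant. The whole footprint is vacant at time $t_h$.

The *parent* of a site at time $t$ is the last match before $t$ whose footprint contains the site. The *age* of the site is the time elapsed since that match. Let $\mathcal H_t$ be generated by all of $M$, the initial configuration, and the footprints before $t$. Conditioning on ages is also used for the mean-field model in [6].

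**Lemma 6.** *Let $t$ be a bounded $M$-measurable time. Given $\mathcal H_t$, the states at time $t-$ of the sites that have parents are independent. A site of age $u$ is vacant with probability $\lambda^u$.*

*Proof.* Condition on $M$, the initial configuration, and the seeds outside a finite set of sites. The family of footprints before $t$ then has finitely many possible values.

A given value occurs exactly when the following holds for each site $i$ and each footprint containing $i$: the site is occupied just before that match if and only if it is not an endpoint of the footprint. Here being occupied means having been seeded since the previous footprint containing $i$, with the obvious change for the first footprint.

This is a product condition over the sites. It does not involve the seeds at $i$ after its last footprint, and those seeds determine the state of $i$ at time $t-$. ∎

Suppose that $0$ and $m+1$ have the same parent, at time $-u$. That match burnt site $1$, and all sites of $[1,m]$ have age at most $u$. By Lemma 6 and (11), this case contributes at most $\rho/((m+1)(m+2))$ to $p_m$.

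Let $\mathcal N$ count the pairs $y,\ y'=y+m+1$, with $0\le y<n$, that are consecutive vacant sites at time $0$ and have no common parent. By translation invariance, it remains to prove
$$\mathbb E\mathcal N\le\frac C{am}+\frac Cn.\tag{13}$$

### 6.2 A good event

For each slab $S_q$, take the tenth match of $S_{q-1}$ to the left of $-4$ and the tenth to the right of $4$. Let $R_q$ be the interval between their positions, enlarged by $1$ on each side. Let $\mathcal E$ be the event that, during $[-a^2+1,0]$:

- each site of $[-n,3n]$ is seeded in every time interval of length $5$;
- every match in a slab $S_q$ whose footprint meets $[-n,3n]$ has its position in $R_q$.

A union bound and Lemma 5 with $k=10$ give $\mathbb P(\mathcal E^c)\le C\lambda^2$.

Put $\mathcal R_\ell=\bigcup_{S_q\subset[-5\ell,0)}S_q\times R_q$. This region shrinks when matches are added. Its area is $50\ell$ plus a sum of $2000\ell$ independent exponential variables of mean $1$. Hence
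$$\mathbb E\,e^{|\mathcal R_\ell|/2}\le C^\ell.\tag{14}$$

### 6.3 Two backward paths

Work on $\mathcal E$, and fix a pair counted by $\mathcal N$. The *left path* starts from $y_0=y$ and $\tau_0=0$. For $i\ge1$, let $g_i$ be the parent of $y_{i-1}$ at time $\tau_{i-1}$, and put
$$\tau_i=t_{g_i},\qquad y_i=\begin{cases}r_{g_i}&i\text{ odd},\\ l_{g_i}&i\text{ even}.\end{cases}$$
The *right path* $(g'_i,\tau'_i,y'_i)$ starts from $y'$, with $l$ and $r$ exchanged. The following terms apply to both paths.

Step $i$ has *time* $\tau_{i-1}$, *site* $y_{i-1}$, *parent* $g_i$ and *lag* $u_i=\tau_{i-1}-\tau_i$. It is *rooted* if $i\ge2$ and $X_{g_{i-1}}$ lies in the footprint of $g_i$. Its *origin* is $X_{g_{i-1}}$ if it is rooted, and $y_i$ otherwise. Its *length* $e_i$ is the distance from its origin to its site. The direction from origin to site depends only on the path and the parity of $i$.

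Just before the time of a step, its site is vacant. The $e_i$ adjacent sites towards its origin are occupied and lie in the footprint of its parent. For $i=1$, this holds with $e_1\wedge m$ in place of $e_1$.

Call step $i$ *long* if $e_i>m2^{-i-2}$, and *regular* if it is neither long nor rooted. Along regular steps, each path stays within distance $m/4$ of its starting point.

Follow both paths together, in decreasing time. Say that one of their matches $g$ is *passed* if all steps at times $\ge t_g$ are regular. Stop at the first time $\sigma$ at which an irregular step occurs. If $\ell_*=\lceil3a\rceil$ matches are passed before this happens, stop there instead and call the pair *deep*. On $\mathcal E$, all the parents needed exist and all lags are at most $5$.

For a deep pair, the *list* consists of the $\ell_*$ passed matches. For any other pair, it consists of the distinct parents of the steps at times $\ge\sigma$. Lists are ordered by decreasing time. All members except at most the last three have been passed.

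**Lemma 7.** *A list of length $\ell$ is* admissible*, meaning that it lies in $\mathcal R_\ell$ and that at least $(\ell-5)/3$ of its first $(\ell-3)_+$ members have positions in a common interval of length $4c_0$.*

*Proof.* The footprints meet $[-n,3n]$ and the lags are at most $5$. So the list lies in $\mathcal R_\ell$.

Let $g$ be a passed match with even index in the left path. Then $|l_g-y|\le m/4$. If $g$ also belongs to the right path, its other endpoint satisfies $|r_g-y'|\le m/4$. Otherwise $\tau'_{i+1}<t_g<\tau'_i$ for some $i$. By the definition of parent, the footprint of $g$ then misses $y'_i$, so $r_g<y_i'\le y'+m/4$.

In both cases $X_g\in[y-m/4,y'+m/4]$, an interval with at most $4m\le4c_0n$ sites. The same holds for even indices in the right path.

Suppose that $\nu$ of the first $k=(\ell-3)_+$ members have even index in some path. Each path has at most $\nu+1$ odd-indexed members among these $k$. Hence $k\le3\nu+2$. ∎

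### 6.4 The probability of a description

Consider a pair that is not deep. We choose a *terminal step* at time $\sigma$ as follows.

- If there is a long step at time $\sigma$, choose one. If both first steps are long, choose the one with the older parent.
- Otherwise, choose the rooted step. Any other step at time $\sigma$ is then regular: if both were rooted and not long, the same match site would be within $m/4$ of both $y$ and $y'$.

All other steps at times $\ge\sigma$ are called *ordinary*. An ordinary first step has length at most $m$. Indeed, either it is not long, or it has the later parent, whose footprint misses the other end of the cluster.

The *pattern* records which members of the list belong to which path, which step is terminal, and the types of the steps at time $\sigma$. There are at most $C3^\ell$ patterns. A *description* consists of a list, a pattern and the lengths of the ordinary steps.

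**Given a description, the sites of all its steps are $\mathcal H_\sigma$-measurable.** To see this, take the path that does not contain the terminal step. The origin of its last step is a match site or an endpoint of a footprint before $\sigma$, so it is known. The lengths then determine this path up to time $0$. The relation $y'-y=m+1$ gives the start of the other path. The lengths determine that path down to the site $Y$ of the terminal step.

In particular, a description corresponds to at most one pair. If the terminal step is not long, then $Y$ does not depend on the position of the match at time $\sigma$, because any other step at that time is regular.

For $u,e\ge0$ define $w(u,e)=\lambda^u(1-\lambda^u)^{\lfloor e/2\rfloor}$. Then
$$\sum_{e=0}^\infty w(u,e)=2,\qquad\int_0^\infty w(u,e)\,du\le\frac2{ae}\quad(e>0).\tag{15}$$

Consider a step at time $\tau$ with prescribed site, parent and length $e$, and with lag $u$. Its site has age $u$, and the adjacent sites in its parent's footprint have age at most $u$. By Lemma 6, its probability given $\mathcal H_\tau$ is at most $w(u,e)$.

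Two simultaneous steps sit at the two ends of one cluster. The bound uses only half of each length, so the two sets of sites are disjoint and the bounds multiply.

Now condition successively at the times of the steps. Given $M$, the probability that a description of length $\ell$ is realized is at most
$$\prod_{\text{ordinary}}w(u_i,e_i)\ \times\ \begin{cases}w(u,m2^{-\ell-2})&\text{if the terminal step is long},\\[2pt] \mathbb E\bigl[w(u,|Y-X_g|)\mid M\bigr]&\text{otherwise}.\end{cases}\tag{16}$$
Here $u$ is the terminal lag and $g$ is the match at time $\sigma$.

### 6.5 Summation

We sum (16) over admissible lists using the Mecke formula.

Put $A=|\mathcal R_\ell|\ge1$, $k=(\ell-3)_+$ and $\nu=\lceil(\ell-5)/3\rceil$. If $\nu\ge1$, the time-ordered choices of the first $k$ members have Lebesgue measure at most
$$2^\ell\,\frac{A^{k-\nu}}{(k-\nu)!}\cdot A\,\frac{(40\ell c_0)^{\nu-1}}{(\nu-1)!}\ \le\ C^\ell c_0^{(\ell-8)_+/3}A\,e^{A/4}.\tag{17}$$
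Here we choose which $\nu$ members are close together. Once the first of them is placed, the others lie in a rectangle of area $5\ell\cdot8c_0$. The inequality uses $A^j/j!\le4^je^{A/4}$ and $\ell^j/j!\le e^\ell$. The final bound also holds when $\nu\le0$, and its constant $C$ does not depend on $c_0$.

Each of the remaining members, of which there are at most three, contributes a factor at most $A$. We integrate one of them more carefully.

- If the terminal step is long, integrate over its parent first. The width of $\mathcal R_\ell$ is at most $20A$, so (15) gives a factor at most $20A\cdot2^{\ell+3}/(am)$.
- Otherwise, integrate over $g$ first, starting with its position. Since $Y$ does not depend on this position,
$$\int_{\mathbb R}w(u,|Y-\lfloor nx\rfloor|)\,dx\le4/n .$$
The time of $g$ contributes a factor at most $5\ell$.

Next sum over the lengths of the at most $2\ell$ ordinary steps, using (15), and over the patterns. Take expectations, using $A^4e^{A/4}\le Ce^{A/2}$ and (14). The mean number of non-deep pairs on $\mathcal E$ is at most
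$$\Bigl(\frac1{am}+\frac1n\Bigr)\sum_{\ell\ge1}C_1^\ell\,c_0^{(\ell-8)_+/3},$$
where $C_1$ does not depend on $c_0$. Fix $c_0$ so small that the $\ell$-th term of the sum is at most $C2^{-\ell}$.

The same count without weights bounds the probability that an admissible list of length $\ell_*$ exists by $C2^{-\ell_*}\le C\lambda^2$. Since $\mathcal N\le n+1$, deep pairs and the event $\mathcal E^c$ contribute at most $Cn\lambda^2\le C/n$. This proves (13), and hence
$$p_m\le\frac\rho{(m+1)(m+2)}+\frac{C\lambda}m+\frac C{n^2}.$$
This completes the proof of (4).

Since $\rho\asymp1/a$, decreasing $c_0$ if necessary gives $P_m\asymp1/(am)+m/n^2$. Finally, put $\xi=m\sqrt a/n$. By (4), the ratio of the two sides of (3) lies between
$$1+c\xi^2-C\xi/\sqrt a\qquad\text{and}\qquad1+C\xi^2+C\xi/\sqrt a .$$
It tends to $1$ exactly when $\xi\to0$. ∎

## 7. Proof of Corollary 4

Summing (4) gives $\mathbb P(Z_0^\lambda(0)\le z)=a\rho z+o(1)$ for $0<z<1$. Along the subsequence, $a\rho$ therefore converges to some $r\ge c$, and $\mathbb P(Z_0(0)\le z)=rz$.

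For fixed $0<\eta\le y/2$ and small $y$, (4) gives
$$cy^2-o(1)\le\mathbb P(\eta\le|D_0^\lambda(0)|\le y)\le Cy^2+o(1).$$
The portmanteau theorem yields $\mathbb P(0<|D_0(0)|\le y)\asymp y^2$. In particular $r<1$.

Finally, Theorem 3 gives
$$\mathbb P\bigl(|D^\lambda_0(0)|\in[a^{-0.9},a^{-0.6}]\bigr)\ge c\varepsilon .$$
The $\varepsilon$-neighbourhood of this interval lies in $(0,2a^{-0.6}]$. Under the limit law, that set has probability $O(a^{-1.2})=o(\varepsilon)$. The Lévy–Prokhorov bound follows. ∎
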